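\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\dd}{\textup{d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\Nili}{{\mathrm{Nil}^3_1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\di}{diag}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cuspidal cross-caps on maximal discs]{The number of cuspidal cross-caps on a maximal disc in the Lorentzian Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

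\begin{abstract}
Brander and Kobayashi gave the lower bound two for the number of cuspidal cross-caps on the null boundary of a spacelike maximal disc in the Lorentzian Heisenberg group, assuming that the Gauss map is a diffeomorphism onto a hemisphere. Counting cross-caps of every odd order, as one must, we show that the optimal bound is four, and we prove a converse. We then drop the assumption on the Gauss map. If it has degree $d$, and the disc has $u$ umbilics, none on the boundary, then there are at least $|u+2d|+|u+d+1|+|d-1|$ cross-caps. Using loop groups, we show that for every $d$ and $u$, every even number allowed by this inequality occurs. In particular, four cross-caps are forced unless $d=u=0$, and in that case there is an embedded disc with exactly two.
\end{abstract}

\keywords{Maximal surfaces, Heisenberg group, harmonic maps, loop groups, cuspidal cross-caps}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 53C43}

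\maketitle

\section{Introduction}
\subsection{Background}
Let $\Nili$ be the $3$-dimensional Heisenberg group with the left-invariant Lorentzian metric for which the center is timelike. A spacelike maximal surface in $\Nili$ has a harmonic Gauss map into $\SSS^2$, which it shares with a constant mean curvature (CMC) surface in Euclidean space, and it is never complete (Lee \cite{lee}). Brander and Kobayashi \cite{bk} therefore allowed singularities, as Umehara and Yamada \cite{uy} had done in Minkowski space. The singular set is the preimage of the equator under the Gauss map, and by \cite{bk} it consists generically of cuspidal edges, swallowtails and cuspidal cross-caps. More recently, Mohanty and Vasu \cite{mv} have studied a duality for these surfaces, and Akamine and Kiyohara \cite{ak} have given singularity criteria for their timelike counterparts.

\subsection{Discs with null boundary}
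In the absence of complete examples, the basic global object is a compact disc that is regular in the interior and singular along the boundary. We call such a disc \emph{simple} if its Gauss map is a diffeomorphism onto a closed hemisphere. Theorem 6.4 of \cite{bk} states that a simple disc with non-degenerate boundary has at least two cuspidal cross-caps. One surface is set aside: the planar disc, whose CMC surface is a round hemisphere. We know of no later improvement of this bound.

The two points found in \cite{bk} are the highest and lowest points on the boundary of the CMC surface. They are cuspidal cross-caps in the strict sense only when these extrema are non-degenerate. In general they are what we call \emph{generalized} cuspidal cross-caps, and Example \ref{ex:orderthree} shows that any lower bound must be understood in this sense. Write $c$ for the number of such points, $d$ for the degree of the Gauss map over the hemisphere, and $u$ for the number of interior umbilics of the CMC surface. For non-planar discs we prove the following.
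\begin{enumerate}
\item A simple disc has $c\geq 2u+4$. Conversely, any even number, at least four, of points on the equator can be prescribed as the Gauss images of the cuspidal cross-caps of a simple disc.
\item Any disc without boundary umbilics, simple or not, has
\begin{equation}\label{eq:mu}
c\ \geq\ \mu(d,u):=|u+2d|+|u+d+1|+|d-1| .
\end{equation}
With or without boundary umbilics, $c\geq4$ unless $d=u=0$.
\item Every triple $(d,u,c)$ of integers with $u\geq0$, $c$ even and $c\geq\mu(d,u)$ is realized by a disc without boundary umbilics on which all $c$ points are ordinary cuspidal cross-caps.
\end{enumerate}
Non-degeneracy of the boundary is automatic. We also prove a version of \eqref{eq:mu} for arbitrary topology, but we claim sharpness only for discs.

\subsection{Related ideas}
The use of a holomorphic quadratic differential along the boundary of a CMC disc goes back to Nitsche \cite{nitsche}; see also \cite{bl}. The imaginary part of a non-zero differential of this kind changes sign at least four times on the boundary (see, e.g., Bueno \cite[Section 2.1]{bueno}). This is enough to obtain the number four for simple discs, but not for general ones (Remark \ref{rem:sturm}). The converse in (1) is analogous to the converse of the four vertex theorem \cite{dgpv}, and its proof uses the perturbations of the sphere from \cite[Example 6.3]{bk}. For explicit maxfaces, swallowtails and cuspidal cross-caps have been counted in \cite{fruyy}. Loop group potentials close to a degenerate limit, which we use for (3), were used by Traizet \cite{traizet} to construct CMC $n$-noids.

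\subsection{Outline of this article}
Section \ref{sec:null} introduces a complex function $\beta$ on the boundary that determines the singularity types. In Section \ref{sec:bounds} we compute its winding numbers around $0$ and $1$, and deduce the lower bounds (Theorems \ref{thm:general} and \ref{thm:disc}, Corollary \ref{cor:four}). Section \ref{sec:dpw} recalls the DPW method and proves the converse for simple discs (Theorem \ref{thm:converse}). Section \ref{sec:sharp} contains the constructions that realize all triples (Theorem \ref{thm:all}).

\section{Maximal surfaces with null boundary in \texorpdfstring{$\Nili$}{Nil3}}\label{sec:null}

\subsection{Representation by the Gauss map}
We identify $\Nili$ with $\R^3$, with metric
\[
\dd x_1^2+\dd x_2^2-\bigl(\dd x_3+\tfrac12(x_2\dd x_1-x_1\dd x_2)\bigr)^2,
\]
and let $e_1,e_2,e_3$ be the left-invariant frame dual to the three $1$-forms in this expression. Tangent vectors are written as triples in this frame.

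We recall the following from \cite[Section 3]{bk}. Our $g$ is the complex conjugate of the normal Gauss map used there, and $\bar g_z$ means $\partial_z\bar g$. A \emph{generalized maximal surface} is a map $f$ from a Riemann surface $M$ to $\Nili$ with
\begin{equation}\label{eq:rep}
f^{-1}f_z=-\frac{2g_z}{(1+|g|^2)^2}\,\bigl(1-\bar g^2,\ i(1+\bar g^2),\ 2i\bar g\bigr),
\end{equation}
where $g:M\to\C\cup\{\infty\}=\SSS^2$ is harmonic and $g_z$ has no zeros. If $M$ is simply connected, each such $g$ determines an $f$, unique up to left translation. The singular set is $\{|g|=1\}$, and the signed area density is $1-|g|^2$ times a non-vanishing function. The Abresch--Rosenberg differential
\[
B\,\dd z^2=\frac{g_z\,\bar g_z}{(1+|g|^2)^2}\,\dd z^2
\]
is holomorphic. Its zeros are the umbilics of the associated CMC surface, and we simply call them \emph{umbilics}.

\begin{definition}
Let $\Omega\subset M$ be a relatively compact domain with smooth non-empty boundary. If $f$ is regular on $\Omega$ and singular on $\partial\Omega$, we call $f|_{\overline\Omega}$ a \emph{maximal surface with null boundary}. If $\overline\Omega$ is a closed disc, we call it a \emph{maximal disc}.
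\end{definition}

Replacing $g$ by $1/g$ changes $f$ by the isometry $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$, so we always assume $|g|<1$ on $\Omega$. The \emph{degree} $d$ is the winding number of $g|_{\partial\Omega}$ around $0$. If $B\not\equiv0$, we let $u$ be the number of umbilics in $\Omega$, with multiplicity. A maximal disc is \emph{simple} if $g$ is a diffeomorphism from $\overline\Omega$ to the closed unit disc. These are the discs of \cite[Definition 6.2]{bk}.

\begin{example}\label{ex:planar}
If $B\equiv0$, then $g$ is a proper unbranched holomorphic map onto the unit disc, so we can take $g=z$. Integrating \eqref{eq:rep} gives $f(x+iy)=4(-x,y,0)/(1+x^2+y^2)$ in the coordinates of $\R^3$. We call this surface, and its left translates, the \emph{planar disc}.
\end{example}

\subsection{The singularities on the boundary}
Near $\partial\Omega$ write $g=e^{i\theta-\tau}$, with $\theta$ and $\tau$ real, and put
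\[
\sigma=-i\frac{g_z}{g},\qquad \beta=-\frac{g\,\bar g_z}{\bar g\,g_z}.
\]
The function $\beta$ is independent of the coordinate $z$. We have $(\theta+i\tau)_z=\sigma$ and $(\theta-i\tau)_z=\beta\sigma$, so that
\begin{equation}\label{eq:tauz}
2i\tau_z=-i\frac{g_z}{g}-i\frac{\bar g_z}{\bar g}=\sigma(1-\beta).
\end{equation}
Parts (2) and (3) below are a coordinate-free form of the criteria in \cite[Theorem 4.4]{bk}.

\begin{lemma}\label{lem:criteria}
For a maximal surface with null boundary:
\begin{enumerate}
\item The boundary is a real analytic curve of non-degenerate singular points, and $\beta\neq1$ on it.
\item The map $f$ is a front at $p\in\partial\Omega$ if and only if $\Im\beta(p)\neq0$. It has a cuspidal cross-cap at $p$ if and only if $\Im\beta|_{\partial\Omega}$ has a simple zero there.
\item The curve $f|_{\partial\Omega}$ is regular at $p$ if and only if $\Re\beta(p)\neq1$. There is a swallowtail at $p$ if and only if $(1-\Re\beta)|_{\partial\Omega}$ has a simple zero there.
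\end{enumerate}
\end{lemma}

\begin{proof}
The function $N_3=(1-|g|^2)/(1+|g|^2)=\tanh\tau$ is a component of a harmonic map $N$ into the unit sphere, so $\Delta N_3=-|\nabla N|^2N_3$. It is thus positive and superharmonic on $\Omega$, and zero on $\partial\Omega$. Hopf's boundary lemma gives $\dd\tau\neq0$ on $\partial\Omega$. Now (1) follows from \eqref{eq:tauz} and the analyticity of harmonic maps.

Along $\partial\Omega$, formula \eqref{eq:rep} reads
\begin{equation}\label{eq:df}
f^{-1}\dd f=2\Re(\sigma\,\dd z)\,(\sin\theta,\cos\theta,1).
\end{equation}
Identify tangent vectors of $M$ with complex numbers by means of $\dd z$. By \eqref{eq:df} and \eqref{eq:tauz}, the non-vanishing fields
\begin{equation}\label{eq:fields}
\eta=i/\sigma,\qquad v=(1-\bar\beta)/\sigma
\end{equation}
span $\ker\dd f$ and the tangent line of $\partial\Omega$, respectively. For the Riemannian metric in which the $e_j$ are orthonormal, $\nu=(\sech\tau\sin\theta,\sech\tau\cos\theta,-1)$ is normal to $f$.

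We use the following criteria at a non-degenerate singular point (\cite{krsuy}, \cite[Section 1]{fsuy}). The map is a front if and only if $D_\eta\nu$ is not proportional to $\nu$. It has a swallowtail if and only if it is a front and $\det(v,\eta)$ has a simple zero along the singular curve. It has a cuspidal cross-cap if and only if $\det(v,\eta)\neq0$ and $\det(\dd f(v),D_\eta\nu,\nu)$ has a simple zero. Here $D_\eta$ does not depend on the connection, so we may take the $e_j$ to be parallel. Since $\dd\theta(\eta)=-\Im\beta$, we find
\begin{gather*}
D_\eta\nu=-\Im\beta\,(\cos\theta,-\sin\theta,0),\qquad
\det(v,\eta)=(1-\Re\beta)/|\sigma|^2,\\
\det(\dd f(v),D_\eta\nu,\nu)=-4(1-\Re\beta)\,\Im\beta .
\end{gather*}
As $1-\Re\beta$ and $\Im\beta$ have no common zero, (2) and (3) follow.
\end{proof}

\begin{definition}
A \emph{generalized cuspidal cross-cap} is a point at which $\Im\beta|_{\partial\Omega}$ has a zero of odd order, that is, changes sign. The number of these points is denoted by $c$.
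\end{definition}

\begin{remark}
In the coordinate $\theta+i\tau$ on $\SSS^2$, the differential of the associated CMC surface is $\pm2\sigma\,\dd z$. Its height therefore has derivative $\pm2\Im\beta$ in the direction $v$. So $c$ is the number of strict local extrema of the height on the boundary of the CMC surface, which is the quantity estimated in \cite[Theorem 6.4]{bk}.
\end{remark}

\section{Lower bounds for the number of cuspidal cross-caps}\label{sec:bounds}

\subsection{Two winding numbers}
Let $\chi$ be the Euler characteristic of $\overline\Omega$. We give $\partial\Omega$ the boundary orientation, and sum winding numbers over its components.

\begin{lemma}\label{lem:winding}
The winding number of $\beta|_{\partial\Omega}$ around $1$ is $d-\chi$. If there are no umbilics on $\partial\Omega$, its winding number around $0$ is $u+2d$.
\end{lemma}

\begin{proof}
The form $g_z\dd z$ has no zeros, so it trivializes the tangent bundle of $\overline\Omega$. By the Poincar\'e--Hopf theorem, its value $g_zv$ on the tangent field $v$ of the boundary has winding number $\chi$. By \eqref{eq:fields}, $1-\bar\beta=-ig_zv/g$, which has winding number $\chi-d$. Conjugating gives the first claim.

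On $\partial\Omega$ we have $\beta=-4g^2B/g_z^2$. The quotient $B/g_z^2$ is a function on all of $\overline\Omega$, and its index at each zero is the order of vanishing of $B$. Its winding number along the boundary is therefore $u$.
\end{proof}

\begin{theorem}\label{thm:general}
A maximal surface with null boundary and no boundary umbilics satisfies
\[
c\ \geq\ |u+2d|+|u+d+\chi|+|d-\chi| .
\]
\end{theorem}

\begin{proof}
On each component of $\partial\Omega$, the analytic function $\Im\beta$ either vanishes identically or has finitely many zeros. Components of the first kind contribute nothing to $c$ or to the winding numbers. On the others, count the crossings of $\beta$ with the real axis, upward crossings as $+1$ and downward crossings as $-1$. Let $n_-$, $n_0$, $n_+$ be the totals for $(-\infty,0)$, $(0,1)$, $(1,\infty)$. The winding number around $1$ is $n_+$. The winding number around $0$ equals both $n_0+n_+$ and $-n_-$. Hence
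\begin{equation}\label{eq:signed}
n_-=-(u+2d),\qquad n_0=u+d+\chi,\qquad n_+=d-\chi ,
\end{equation}
and $c\geq|n_-|+|n_0|+|n_+|$.
\end{proof}

\subsection{Maximal discs}
For discs we can allow umbilics on the boundary. Recall the function $\mu$ from \eqref{eq:mu}.

\begin{theorem}\label{thm:disc}
On a non-planar maximal disc, $c$ is finite and even, and $c\geq\mu(d,u')$ for some integer $u'\geq u$. If there are no boundary umbilics, one can take $u'=u$. In all cases,
\[
c\ \geq\ \begin{cases}2u+4d&\text{if } d\geq1,\\ 2u+2&\text{if } d=0,\\ 2|d|+2&\text{if } d\leq-1.\end{cases}
\]
In particular, $c\geq4$ unless $d=u=0$.
\end{theorem}

\begin{proof}
As the boundary is analytic, we may take $\Omega$ to be the unit disc. On the boundary $4B=\beta\sigma^2$, so
\begin{equation}\label{eq:Bvv}
4\,\Im(Bv^2)=\Im\bigl(\beta(1-\bar\beta)^2\bigr)=(1-|\beta|^2)\,\Im\beta .
\end{equation}
If $\Im\beta$ vanished identically, the holomorphic function $z^2B$ would be real on the unit circle, hence constant, hence zero. The disc would then be planar. So $\Im\beta$ has finitely many zeros, and an even number of sign changes.

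Let $z_j$ be the boundary umbilics, with orders $m_j\geq1$. Remove from $\Omega$ a disc of small radius $r$ about each $z_j$. Since
\[
\beta=-\frac{g}{\bar g}\,\frac{(1+|g|^2)^2}{g_z^2}\,B ,
\]
the winding number of $\beta$ around $0$ along the boundary of the remaining domain is $u+2d$. The small arc about $z_j$ contributes $-m_j\pi+o(1)$ to the change of $\arg\beta$, as $r\to0$. Replace the image of this arc by a path in a small punctured neighbourhood of $0$, with the same (non-real) endpoints, along which the argument is monotone and changes by at most $\pi$ in absolute value. This changes the winding number by an integer that is at least $(m_j-1)/2+o(1)$, and so is non-negative.

We obtain a loop with winding number $u'+2d$ around $0$, where $u'\geq u$. It differs from $\beta|_{\partial\Omega}$ only near the value $0$, so its winding number around $1$ is $d-1$. The $j$-th inserted path crosses the real axis once if $\Im\beta$ changes sign at $z_j$, and otherwise not at all. The loop thus has exactly $c$ crossings, and the count \eqref{eq:signed} gives $c\geq\mu(d,u')$.

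Finally, $u'+2d=(u'+d+1)+(d-1)$, and so
\[
\mu(d,u')=2\max\{|u'+2d|,\ |u'+d+1|,\ |d-1|\}.
\]
This gives the three inequalities.
\end{proof}

\begin{corollary}\label{cor:four}
Suppose that a non-planar maximal disc is simple, or that its boundary is a regular curve in $\Nili$. Then it has at least $2u+4$ generalized cuspidal cross-caps.
\end{corollary}

\begin{proof}
For a simple disc $d=\pm1$. The Jacobian $|g_z|^2-|g_{\bar z}|^2$ is positive at an umbilic, so $u=0$ if $d=-1$. If instead $f|_{\partial\Omega}$ is regular, then $\beta$ avoids the line $\Re\beta=1$, and Lemma \ref{lem:winding} gives $d=1$. Now apply Theorem \ref{thm:disc}.
\end{proof}

\begin{remark}\label{rem:sturm}
On a simple disc $|\beta|\neq1$. So for these discs $c\geq4$ also follows from \eqref{eq:Bvv} and the four sign changes of $\Im(Bv^2)$ recalled in the introduction. On a general disc, some of those sign changes can come from the factor $1-|\beta|^2$, that is, from critical points of the Gauss map.
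\end{remark}

\section{Simple discs via the DPW method}\label{sec:dpw}

\subsection{The Gauss map in terms of the potential}
We use the following facts from Dorfmeister, Pedit and Wu \cite{dpw}. Let $\Lambda$ be the Banach Lie group of $H^1$ loops $\Phi:\SSS^1\to SL(2,\C)$ whose diagonal entries are even, and off-diagonal entries odd, in the loop parameter $\lambda$. Each $\Phi\in\Lambda$ has a unique factorization $\Phi=F\Phi_+$ in $\Lambda$ such that $F$ is $SU(2)$-valued and $\Phi_+$ extends holomorphically to $|\lambda|<1$ with $\Phi_+|_{\lambda=0}=\di(\rho,\rho^{-1})$, $\rho>0$. The factors depend real analytically on $\Phi$. Let $(p,q)^t$ be the first column of $F|_{\lambda=1}$. If $\Phi$ depends holomorphically on $z$, with potential of the form
\begin{equation}\label{eq:potential}
\Phi^{-1}\Phi_z=\begin{pmatrix}0&-a(z)\\ b(z)&0\end{pmatrix}\lambda^{-1}+\sum_{j\geq0}\xi_j(z)\lambda^j ,
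\end{equation}
then $g=q/p$ is harmonic. Every harmonic map from an open disc to $\SSS^2$ arises in this way.

The $\lambda^{-1}$-coefficient of $F^{-1}\dd F$ is that of $\Phi^{-1}\dd\Phi$ conjugated by $\di(\rho,\rho^{-1})$, and unitarity determines the $\lambda$-coefficient. The $(2,1)$-entry at $\lambda=1$ therefore gives $p\,\dd q-q\,\dd p=\rho^{-2}b\,\dd z+\rho^2\bar a\,\dd\bar z$. Thus
\begin{equation}\label{eq:Gamma}
g=\Gamma(\Phi),\quad g_z=\Gamma_1(\Phi)\,b,\quad \bar g_z=\Gamma_2(\Phi)\,a,\quad
\beta=-\frac{\Gamma\,\Gamma_2}{\overline\Gamma\,\Gamma_1}(\Phi)\,\frac ab ,
\end{equation}
where $\Gamma=q/p$, $\Gamma_1=(\rho p)^{-2}$ and $\Gamma_2=(\rho/\bar p)^{2}$. These are real analytic functions on the open subset $\{p\neq0\}$ of $\Lambda$, and $\Gamma_1,\Gamma_2$ have no zeros. In particular, a uniform estimate for $\Phi$ controls the first derivatives of $g$ in terms of $a$ and $b$.

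For $G\in\C$, the loop
\[
L(G)=\begin{pmatrix}1&0\\ \lambda^{-1}G&1\end{pmatrix}
\quad\text{has}\quad
F=\frac1\rho\begin{pmatrix}1&-\lambda\bar G\\ \lambda^{-1}G&1\end{pmatrix},\quad \rho=\sqrt{1+|G|^2}.
\]
Hence
\begin{equation}\label{eq:L}
\Gamma=G,\qquad \Gamma_1=1,\qquad \Gamma_2=(1+|G|^2)^2\qquad\text{at }L(G).
\end{equation}

\subsection{Prescribing the cross-caps}
The boundary of a simple disc is parameterized by $\theta=\arg g$. We show that the bound $c\geq4$ and parity are the only restrictions on the zeros of $\Im\beta$.

\begin{theorem}\label{thm:converse}
Let $\theta_1,\dots,\theta_r\in[0,2\pi)$ be distinct, and let $m_1,\dots,m_r$ be positive integers. Suppose that the number of odd $m_j$ is even and at least four. Then there is a simple maximal disc on whose boundary $\Im\beta$ vanishes exactly at the points $\theta_j$, with orders $m_j$.
\end{theorem}

\begin{proof}
As $\sum m_j$ is even, $\psi(\theta)=\prod_j\sin^{m_j}((\theta-\theta_j)/2)$ is a trigonometric polynomial. Consider the convex set of vectors
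\[
\int_0^{2\pi}\omega\,\psi\cdot(1,\cos\theta,\sin\theta)\,\dd\theta\ \in\R^3,
\]
where $\omega$ runs over the strictly positive trigonometric polynomials. If this set did not contain $0$, a separating plane would give a non-zero linear combination $l$ of $1,\cos\theta,\sin\theta$ with $l\psi\geq0$. Then $l$ would vanish at four points, which is impossible. So for some $\omega>0$ the product $\omega\psi$ has no Fourier modes of order $0$ or $\pm1$. This means that $\omega\psi=\Im(e^{2i\theta}P_0(e^{i\theta}))$ for a polynomial $P_0$.

Let $\mathcal P$ be the space of complex polynomials of degree at most $\deg P_0+\sum m_j$. For $P\in\mathcal P$ and $\eps\in\R$, solve \eqref{eq:potential} with $a=-\eps P/4$, $b=1$, $\xi_j=0$ and $\Phi(0)=I$. At $\eps=0$ we have $\Phi=L(z)$ and $g=z$. For $(\eps,P)$ near $(0,P_0)$, the map $g$ is $C^1$-close to the identity on $|z|\leq2$, and so defines a simple maximal disc. By \eqref{eq:Gamma} and \eqref{eq:L}, the function
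\[
H(\eps,P,\theta)=\eps^{-1}\,\Im\beta\bigl(g^{-1}(e^{i\theta})\bigr)
\]
extends analytically to $\eps=0$, where it equals $\Im(e^{2i\theta}P(e^{i\theta}))$.

Consider the equations $\partial_\theta^{\,n}H(\eps,P,\theta_j)=0$, for all $j$ and $0\leq n<m_j$. They hold at $(0,P_0)$. At $\eps=0$ their left-hand sides form a real linear map on $\mathcal P$, which is surjective by Hermite interpolation. The implicit function theorem gives solutions $P_\eps\to P_0$. Then $H(\eps,P_\eps,\cdot)/\psi$ is smooth and converges uniformly to $\omega$. It is therefore positive for small $\eps\neq0$.
\end{proof}

\begin{example}\label{ex:orderthree}
Take $r=4$. With all $m_j=1$, we get a simple disc with exactly four cuspidal cross-caps, at prescribed values of $\theta$. With all $m_j=3$, we get a non-planar simple disc with non-degenerate boundary and, by Lemma \ref{lem:criteria}, no ordinary cuspidal cross-cap at all. So the word ``generalized'' cannot be removed from Corollary \ref{cor:four}, and it is needed in \cite[Theorem 6.4]{bk} as well.
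\end{example}

\section{Discs with prescribed degree and number of umbilics}\label{sec:sharp}

\begin{definition}
A triple $(d,u,c)$ is \emph{realizable} if there is a maximal disc of degree $d$, with $u$ umbilics in the interior and none on the boundary, such that $\Im\beta|_{\partial\Omega}$ has exactly $c$ zeros, all simple.
\end{definition}

Such a disc has exactly $c$ cuspidal cross-caps and is a front everywhere else. We first realize $(0,0,2)$. We then show how to add umbilics, and finally construct discs of non-zero degree with few umbilics.

\subsection{A disc with two cuspidal cross-caps}
\begin{theorem}\label{thm:two}
The triple $(0,0,2)$ is realizable. The disc can be chosen to have exactly two swallowtails, and to be a graph over a subset of the $x_1x_2$-plane.
\end{theorem}

\begin{proof}
For $g=e^{i\theta-\tau}$ the harmonic map equations are
\[
\Delta\theta=2\tanh\tau\ \nabla\theta\cdot\nabla\tau,\qquad
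\Delta\tau=\tanh\tau\,\bigl(|\nabla\tau|^2-|\nabla\theta|^2\bigr).
\]
Their linearization at the solution $(\theta,\tau)=(x,0)$ is $(\Delta,\Delta+1)$. On the disc $|z|\leq3$, with Dirichlet conditions, this operator is invertible. Indeed, the two smallest positive zeros of the Bessel functions $J_n$, $n\geq0$, are $j_0=2.40\ldots$ and $3.83\ldots$. By the implicit function theorem there are solutions with boundary values $(x,\eps J_0(3))$, and
\[
\theta=x+O(\eps^2),\qquad \tau=\eps J_0(|z|)+O(\eps^2)\qquad\text{in }C^{3,\alpha}.
\]
For small $\eps>0$, the set $\Omega=\{\tau>0\}$ is a disc whose boundary is $C^3$-close to the circle $|z|=j_0$. None of $g$, $g_z$, $\bar g_z$ vanishes, so we have a maximal disc with $d=0$ and no umbilics. By \eqref{eq:tauz},
\[
1-\beta=2i\eps J_0'(|z|)\,\bar z/|z|+O(\eps^2)\qquad\text{in }C^1 .
\]
Thus each of $\Im\beta$ and $1-\Re\beta$ has exactly two zeros on $\partial\Omega$, and they are simple.

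Write $f=(f_1,f_2,f_3)$. By \eqref{eq:rep}, after a left translation, $Z=-f_1+if_2$ is $C^2$-close to $e^{ix}$. So $(\arg Z,y)$ are coordinates in which $\overline\Omega$ is strictly convex, and $|\arg Z|<\pi$ on $\overline\Omega$. Since $e_3$ is timelike, $Z$ is a local diffeomorphism on $\Omega$. Hence $|Z|$ is strictly monotone on each chord of $\overline\Omega$ on which $\arg Z$ is constant. It follows that $Z$ is injective on $\overline\Omega$.
\end{proof}

\subsection{Changing the potential near a boundary point}
The next lemma inserts a prescribed circle into the curve $\beta|_{\partial\Omega}$.

\begin{lemma}\label{lem:surgery}
If $(d,u,c)$ is realizable, then so are
\begin{enumerate}
\item $(d,u,c+2)$;
\item $(d,u+1,c+2)$;
\item $(d,u+1,c)$, provided that $u+2d<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The new potential.} Choose a boundary point, and let $\beta_0$ be the value of $\beta$ there. In cases (1) and (2) we require $\beta_0\notin\R$. In case (3) we require that $\beta_0<0$ and that $\beta$ crosses the real axis upwards; such a point exists by \eqref{eq:signed}. Choose the coordinate $z=x+iy$ so that $\Omega=\{|z-i|<1\}$ and the chosen point is $0$. Let $D\subset\C$ be the open round disc
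\begin{enumerate}
\item whose boundary passes through $\beta_0$, $1/4$ and $1/2$;
\item whose boundary passes through $\beta_0$, $-1/2$ and $1/2$;
\item with diameter $[\beta_0,1/2]$,
\end{enumerate}
respectively. In each case $1\notin\overline D$. So there is a M\"obius map $h$ from the upper half-plane onto $D$ with $h(\infty)=\beta_0$ and $h(-i)=1$. For small $\delta>0$ put
\[
s_1(z)=\frac{1-\beta_0}{1-h(z/\delta)},\qquad s_2(z)=\frac{h(z/\delta)}{\beta_0}\,s_1(z).
\]
These are M\"obius maps with pole $-i\delta$ and value $1$ at $\infty$, and
\begin{equation}\label{eq:s12}
s_1-1=\beta_0(s_2-1).
\end{equation}

Fix a small $r>0$, and represent $g$ by a map $\Phi$ as in \eqref{eq:potential} near the closure of $U=\{|z-i|<1+r\}$. We may assume that $g$ is finite and $b\neq0$ on $\overline U$. We may also assume that on the annulus $A=\{1-r\leq|z-i|\leq1+r\}$ the functions $g$ and $a$ have no zeros and the radial derivative of $\tau$ is negative. The domain
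\[
U_\delta=\{z\in U:\ y+|x|>-\delta/2\}
\]
is star-shaped about $0$, and $s_j-1=O(\delta/(|z|+\delta))$ on it. Replace $(a,b)$ by $(s_2a,s_1b)$ in \eqref{eq:potential}, and let $\Phi_\delta$ be the solution on $U_\delta$ with $\Phi_\delta(0)=\Phi(0)$. Quantities derived from it carry a subscript $\delta$. Gronwall's inequality along segments from $0$ shows that $\Phi_\delta$ and its derivative are uniformly bounded, and that
\[
\Phi_\delta-\Phi=O(E_\delta),\qquad E_\delta(z):=\delta\log(1+|z|/\delta).
\]
Note that $E_\delta\to0$ uniformly as $\delta\to0$.

\emph{The new boundary.} On $A\cap U_\delta$, formulas \eqref{eq:tauz}, \eqref{eq:Gamma} and \eqref{eq:s12} give
\begin{align*}
2i(\tau_\delta-\tau)_z&=\sigma\bigl((s_1-1)-\beta(s_2-1)\bigr)+O(E_\delta)\\
&=\sigma(\beta_0-\beta)(s_2-1)+O(E_\delta)=O(\delta+E_\delta).
\end{align*}
So $\tau_\delta-\tau\to0$ in $C^1$. As $\tau_\delta(0)=\tau(0)$, we also have $|\tau_\delta-\tau|\leq o(1)|z|$, where $o(1)\to0$ uniformly as $\delta\to0$. Now $\overline\Omega$ lies in $\{y\geq0\}$, while $U\setminus U_\delta$ lies in $\{y\leq-|z|/\sqrt2\}$. It follows that $U_\delta$ contains a closed curve on which $\tau_\delta=0$, which is a radial graph over $\partial\Omega$, lies within distance $o(1)|z|$ of $\partial\Omega$, and converges to it in $C^1$. It bounds a disc $\Omega_\delta\subset U_\delta$. We have $|g_\delta|<1$ on $\Omega_\delta$, by radial monotonicity in $A$ and uniform convergence elsewhere. The degree is still $d$.

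For small $\delta$, the set $\delta^{-1}\Omega_\delta$ contains any given point of the open upper half-plane, and its closure omits any given point of the open lower half-plane. The pole of $h$ is in the lower half-plane, so $s_1b$ has no zeros on $\overline{\Omega_\delta}$. We thus have a maximal disc. The zero of $h$ is in the lower half-plane in case (1) and in the upper half-plane in cases (2) and (3). So the number of umbilics is as claimed, and none is on the boundary.

\emph{The cross-caps.} By \eqref{eq:Gamma},
\begin{equation}\label{eq:betadelta}
\beta_\delta(z)=\beta(z)\,\frac{h(z/\delta)}{\beta_0}\,\bigl(1+O(E_\delta)\bigr).
\end{equation}
Fix $r_0$ small and $R$ large, and let $\delta\to0$. On $|z|\geq r_0$ we have $\beta_\delta\to\beta$ in $C^1$, so the zeros of $\Im\beta$ on this part of the boundary persist, stay simple, and are the only ones there. On $|z|\leq R\delta$ put $z=\delta\zeta$. The rescaled boundary converges in $C^1$ to the real axis. Near that axis $\beta_\delta(\delta\zeta)\to h(\zeta)$ in $C^1$, by \eqref{eq:Gamma} and the bound on the derivative of $\Phi_\delta$. This part of the boundary therefore has exactly two zeros of $\Im\beta_\delta$ in cases (1) and (2), and one in case (3), all simple. In case (3), this zero replaces the original one at $0$.

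It remains to exclude zeros with $R\delta\leq|z|\leq r_0$. There $\beta_\delta$ is close to $\beta_0$, which settles cases (1) and (2). In case (3), we take principal arguments in \eqref{eq:betadelta}:
\[
\arg\frac{\beta_\delta}{\beta_0}=\arg\frac{\beta}{\beta_0}+\arg\frac{h(z/\delta)}{\beta_0}+O(E_\delta).
\]
On this part of the boundary $|y|\leq(O(r_0)+o(1))|x|$. Because the crossing at $0$ is upward and transversal, the first term has the sign of $-x$ and modulus at least $\kappa|x|$, with $\kappa>0$ independent of $r_0$, $R$ and $\delta$. The second term has the same sign. Indeed, $h^{-1}(\R\cup\{\infty\})$ is the imaginary axis, and $\Im h(\zeta)$ has the sign of $\Re\zeta$. Finally $E_\delta\leq|z|R^{-1}\log(1+R)$, so the last term is less than $\kappa|x|/2$ in modulus if $R$ is large. Thus $\arg(\beta_\delta/\beta_0)$ is small and non-zero, and $\beta_\delta\notin\R$.
\end{proof}

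\subsection{Holomorphic models}
For degree $\pm k$ we use Gauss maps that stay close to a single point of the equator, except near $k$ boundary points, at each of which they cover the hemisphere once. Away from these points, $\theta+i\tau$ will be close to a small multiple of $S+\overline T$, with $S$ and $T$ as follows.

\begin{definition}
Let $\D$ be an open round disc in the Riemann sphere. A \emph{model of type} $[k,u,n]$ is a pair $(W,T)$ such that:
\begin{enumerate}
\item $W$ is a rational function of degree $k$, and $\D$ is the preimage under $W$ of the upper half-plane.
\item $T$ is holomorphic and without critical points on a neighbourhood of $\overline\D$.
\item $\Im T|_{\partial\D}$ has exactly $n$ critical points. They are non-degenerate and are not poles of $W$.
\item $S=W+T$ has $u$ critical points in $\D$, with multiplicity, and none on $\partial\D$.
\end{enumerate}
\end{definition}

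By (1), $W$ has no critical points on $\partial\D$, has $k$ simple poles there, and is real on the rest of $\partial\D$. The definition is invariant under M\"obius changes of the variable.

\begin{lemma}\label{lem:models}
For $0\leq u<k$ there is a model of type $[k,u,2(k-u)]$.
\end{lemma}

\begin{proof}
Let $\D$ be the upper half-plane. The pair $W=-1/z$, $T=-i/(z+i)$ has type $[1,0,2]$. Indeed, $\Im T'(x)=(x^2-1)/(x^2+1)^2$, the zeros of $S'$ satisfy $|z|=|z+i|$, and $\infty$ is not critical for $T$, $S$ or $\Im T|_{\partial\D}$. It now suffices to pass from type $[k,u,n]$ to each of the types $[k+1,u+1,n]$ and $[k+1,u,n+2]$.

Let $x_1\in\R$ not be a pole of $W$, and add $t/(x_1-z)$ to $W$, where $t>0$ is small. Then (1) holds with $k+1$ in place of $k$. The old critical points of $S$ move slightly, and two new ones appear near $x_1$. These solve $(z-x_1)^2S'(z)=-t$, so they are
\begin{equation}\label{eq:newcrit}
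z=x_1\pm\sqrt{-t/S'(x_1)}+\frac{t\,S''(x_1)}{2S'(x_1)^2}+O(t^{3/2}).
\end{equation}
If $\Im T'(x_1)\neq0$, then $S'(x_1)\notin\R$, and one of them lies on each side of $\R$. This gives type $[k+1,u+1,n]$.

For the other type we first modify $T$. Choose $x_0\in\R$, not a pole of $W$, with $t_0=T'(x_0)\notin\R$, and put $w_0=W'(x_0)>0$. Let $D\subset\C$ be the disc bounded by the circle through $t_0$, $-2w_0$ and $-3w_0$. Let $h$ be a M\"obius map from $\D$ onto $D$ with $h(\infty)=t_0$. For small $\delta>0$, replace $T$ by a primitive of
\[
t_0^{-1}\,h\bigl((z-x_0)/\delta\bigr)\,\dd T .
\]
Since $0\notin\overline D$, condition (2) still holds. Outside any neighbourhood of $x_0$, the factor multiplying $\dd T$ tends smoothly to $1$. In a small neighbourhood of $x_0$ in $\overline\D$, the new $S'$ takes values close to $w_0+\overline D$, which does not contain $0$. So (4) holds with the same $u$.

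For real $x$ in this neighbourhood with $|x-x_0|/\delta$ large, the new $T'(x)$ is close to $t_0$, hence not real. For bounded real $\zeta$, the new $T'(x_0+\delta\zeta)$ converges in $C^1$ to $h(\zeta)$. Thus $\Im T'$ has gained exactly two real zeros. They are simple, $\Im T''$ has opposite signs at them, and the values of $S'$ there are real and close to $-w_0$ and $-2w_0$.

Let $x_1$ be the new zero at which $\Im S''=\Im T''<0$, and add a pole at $x_1$ as above. The square root in \eqref{eq:newcrit} is now real, so for small $t$ both new critical points lie in the open lower half-plane. Fix such a $t$, and move the pole slightly along $\R$ so that it is no longer a critical point of $\Im T|_{\R}$. This preserves (4), and gives type $[k+1,u,n+2]$.
\end{proof}

\subsection{From models to maximal discs}
\begin{lemma}\label{lem:gluing}
If there is a model of type $[k,u,n]$, then $(-k,u,n+2k)$ is realizable. If $u=0$, then so is $(k,0,n+2k)$.
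\end{lemma}

\begin{proof}
Let $\D$ be the unit disc, let $z_1,\dots,z_k$ be the poles of $W$, and add a constant to $T$ so that $T(0)=0$. For small $\eps>0$ put
\[
G=\frac{1+i\eps S}{1-i\eps S},\qquad G_0=\frac{1+i\eps W}{1-i\eps W},\qquad
\ell(z)=\eps+\min_j|z-z_j| .
\]
We write $X\asymp Y$ if $X/Y$ lies between positive constants independent of $\eps$. Near each $z_j$, the function $w=-1/W$ is a local coordinate with $\Im w\asymp1-|z|$, and $G_0=(w-i\eps)/(w+i\eps)$.

Fix a small $\kappa>0$. The domain $U=\{|z|<1+\kappa\ell(z)\}$ is star-shaped about $0$. Let $V$ be $U$ with the $k$ small discs $|w-i\eps|<\eps/2$ removed. It contains the collar $C=\{\,||z|-1|<\kappa\ell\}$. Near the $z_j$ we have $|w+i\eps|\asymp\ell$ on $U$, and $|w-i\eps|\asymp\ell$ on $V$. Away from the $z_j$, the function $W$ is bounded and $\ell\asymp1$. It follows that $G=G_0+O(\eps)$ is holomorphic and uniformly bounded on $U$, and that on $V$
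\begin{equation}\label{eq:onV}
\begin{gathered}
|G|\asymp1,\qquad G=1+O(\eps/\ell),\qquad G'=O(\eps/\ell^2),\\
\frac{1\pm i\eps S}{1\pm i\eps W}=1+O(\eps),\qquad
\frac1{1+\eps^2W^2}=1+O(\eps^2/\ell^2).
\end{gathered}
\end{equation}

\emph{The harmonic map.} Solve \eqref{eq:potential} on $U$ with
\[
a=-\tfrac i2\,\eps T',\qquad b=G',\qquad \xi_j=0,\qquad \Phi(0)=L(G(0)).
\]
Write $\Phi=\Psi L(G)$. Then $\Psi(0)=I$ and
\[
\Psi^{-1}\Psi_z=L(G)\begin{pmatrix}0&-a\lambda^{-1}\\0&0\end{pmatrix}L(G)^{-1}=O(\eps),
\]
so $\Psi-I$ and $\Psi_z$ are $O(\eps)$. By \eqref{eq:Gamma} and \eqref{eq:L}, uniformly on $U$,
\begin{equation}\label{eq:gapprox}
g=G+O(\eps),\quad g_z=G'\,(1+O(\eps)),\quad \bar g_z=(1+|G|^2)^2a\,(1+O(\eps)).
\end{equation}

\emph{The boundary.} Put $\tau_0=-\log|G_0|$ and
\[
\sigma_0=2i(\tau_0)_z=\frac{2\eps W'}{1+\eps^2W^2}.
\]
Near the poles, $\sigma_0=2\eps w'/(w^2+\eps^2)$. From \eqref{eq:onV} and \eqref{eq:gapprox} we obtain, on $V$,
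\begin{align*}
-i\frac{g_z}{g}&=\frac{2\eps S'}{1+\eps^2S^2}\,(1+O(\eps))=\sigma_0+2\eps T'+O(\eps^2/\ell^2),\\
i\frac{\bar g_z}{\bar g}&=\frac{\eps T'(1+|G|^2)^2}{2\bar G}\,(1+O(\eps))=2\eps T'+O(\eps^2/\ell).
\end{align*}
Subtracting and using \eqref{eq:tauz} gives the first of the estimates
\begin{equation}\label{eq:tauest}
\nabla(\tau-\tau_0)=O(\eps^2/\ell^2),\qquad \tau-\tau_0=O(\eps^2/\ell)\qquad\text{on }V.
\end{equation}
For the second, note that $g(0)=G_0(0)$, and integrate along the ray from $0$, going around a removed disc if necessary.

The identity $1-|G_0|^2=4\eps\,\Im W/|1-i\eps W|^2$ shows that $\tau_0\asymp\eps(1-|z|)/\ell^2$ on $V$. By \eqref{eq:tauest}, $\tau$ has the sign of $1-|z|$ on $V$, except possibly where $1-|z|=O(\eps\ell)$. On the removed discs $|g|\leq1/3+O(\eps)$.

On $C$ we have $|\sigma_0|\asymp\eps/\ell^2$ and $\sigma_0'/\sigma_0=O(1/\ell)$, and on the unit circle $\nabla\tau_0$ points radially inwards. If $\kappa$ is small enough, the radial derivatives of $-\tau_0$ and $-\tau$ are therefore $\asymp\eps/\ell^2$ on $C$. We conclude that $\Omega=\{z\in U:|g|<1\}$ is a disc. Its boundary is a radial graph over the unit circle, at distance $O(\eps\ell)$ from it and with slope $O(\eps)$.

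Since $g=G_0+O(\eps)$, the winding number of $g|_{\partial\Omega}$ is $k$. By \eqref{eq:gapprox}, $\bar g_z$ has no zeros on $\overline\Omega$. The zeros of $b=G'$ in $\overline\Omega$ are the $u$ critical points of $S$ in $\D$, and they lie in $\Omega$.

\emph{The cross-caps.} By \eqref{eq:Gamma} and \eqref{eq:L}, near $\partial\Omega$,
\[
\beta=\frac{(1+|G|^2)^2}{4|G|^2}\cdot Q\cdot(1+E),\qquad Q=\frac{T'}{S'}\,(1+i\eps S)^2 .
\]
Here $E$ is a smooth function of $(\Psi,G)$ that vanishes when $\Psi=I$. Hence $E=O(\eps)$ and $\nabla E=O(\eps+\eps|G'|)=O(\eps/\ell)$. The first factor is positive, so we must count the points of $\partial\Omega$ where $Q(1+E)$ is real.

Away from the poles, $Q(1+E)\to T'/S'$ in $C^1$. On the unit circle, with a dot denoting the derivative along it,
\[
\Im(T'/S')=\dot W\,\Im\dot T/|\dot S|^2 .
\]
So this part of the boundary contributes exactly $n$ zeros of $\Im\beta$, all simple.

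Near a pole, in the coordinate $w$,
\[
Q=\frac{T_w}{1+w^2T_w}\,(w-i\eps+i\eps wT)^2 ,
\]
and $T_w(0)\notin\R$ by condition (3) for a model. Fix $r_0$ small and $R$ large. Along the boundary $\Im w=O(\eps\ell)$. So on the part with $R\eps\leq|w|\leq r_0$, the argument of $Q(1+E)$ is close to that of $T_w(0)$, and there are no zeros. For $|w|\leq R\eps$ put $w=\eps\zeta$. The rescaled boundary converges in $C^1$ to the real axis, and
\[
\eps^{-2}Q(1+E)\longrightarrow T_w(0)\,(\zeta-i)^2\qquad\text{in }C^1 .
\]
Along the real axis, the argument of the limit has positive derivative and increases by $2\pi$, starting from $\arg T_w(0)\notin\pi\Z$. Each pole thus contributes exactly two simple zeros. The total is $n+2k$.

If $u=0$, then $g_z$ has no zeros on $\overline\Omega$, and $g$ realizes $(k,0,n+2k)$. For any $u$, the conjugate $\bar g$ is harmonic and its $z$-derivative has no zeros on $\overline\Omega$. It defines a maximal disc of degree $-k$, with the same differential $B\,\dd z^2$ and with $1/\beta$ in place of $\beta$. This realizes $(-k,u,n+2k)$.
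\end{proof}

\subsection{The possible numbers of cuspidal cross-caps}
We can now show that the bound of Theorem \ref{thm:disc} is attained for all $d$ and $u$, and that parity is the only other restriction.

\begin{theorem}\label{thm:all}
Let $d\in\Z$, and let $u$ and $c$ be non-negative integers. Then $(d,u,c)$ is realizable if and only if $c$ is even and
\[
c\ \geq\ |u+2d|+|u+d+1|+|d-1| .
\]
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{thm:disc}. For sufficiency, by Lemma \ref{lem:surgery}(1), we need only realize $(d,u,\mu(d,u))$.

If $d\geq0$, then $\mu(d,u)=\mu(d,0)+2u$, so Lemma \ref{lem:surgery}(2) reduces the problem to $u=0$. The triple $(0,0,2)$ is given by Theorem \ref{thm:two}. For $d\geq1$ we have $\mu(d,0)=4d$, and $(d,0,4d)$ is given by Lemmas \ref{lem:models} and \ref{lem:gluing}.

If $d=-k<0$, then
\[
\mu(-k,u)=\begin{cases}4k-2u&\text{if } 0\leq u\leq k-1,\\ 2k+2&\text{if } k-1\leq u\leq2k,\\ 2u-2k+2&\text{if } u\geq2k.\end{cases}
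\]
Lemmas \ref{lem:models} and \ref{lem:gluing} cover the first range. Starting from $u=k-1$, Lemma \ref{lem:surgery}(3) applies as long as $u<2k$, and covers the second range. Starting from $u=2k$, Lemma \ref{lem:surgery}(2) covers the third.
\end{proof}

\begin{remark}
The bound $2u+4$ of Corollary \ref{cor:four} is attained within the class of simple discs, for every $u$. Take $P=z^u$ in the family used to prove Theorem \ref{thm:converse}. The resulting disc has one umbilic, of order $u$. On its boundary, $\eps^{-1}\Im\beta$ converges in $C^1$ to $\sin((u+2)\theta)$. For small $\eps\neq0$ it therefore has exactly $2u+4$ cuspidal cross-caps.
\end{remark}

\end{document}
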